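# Dynamical guts of pseudo-Anosov flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yu Huang showed that a pseudo-Anosov flow without perfect fits induces a canonical semiflow on the Agol–Zhang guts of each class it carries. We extend his existence and invariance theorems to all transitive pseudo-Anosov flows. The semiflow lives on a canonical sutured submanifold, the *dynamical guts*, which equals the Agol–Zhang guts whenever the latter can carry such a semiflow. For flows without perfect fits, we also prove that the closed orbits of the semiflow determine the whole flow.

## 1. Introduction

Let $M$ be a closed, connected, oriented 3-manifold with a transitive pseudo-Anosov flow $\varphi$. Transitivity is automatic if $M$ is atoroidal. Let $\mathcal C(\varphi)\subset H^1(M;\mathbb R)$ be the cone of classes that are nonnegative on closed orbits, and fix a primitive integral class $z\in\mathcal C(\varphi)$. A closed orbit is *null* if $z$ vanishes on it. Two closed curves are *anti-homotopic* if a positive power of one is freely homotopic to a negative power of the other.

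When the Thurston norm is nondegenerate, Agol and Zhang [AZ] define $\mathrm{Guts}(z)$ as follows. Cut $M$ along a *facet*, a maximal family of disjoint nonparallel taut surfaces each dual to $z$. Then cut along a maximal family of product annuli and discs, and discard the product pieces. Up to isotopy, the result depends only on the open Thurston cone containing $z$.

Call $\mathrm{Guts}(z)$ *realizable* if it can be placed so that it contains every null closed orbit of some dynamic blowup of $\varphi$, and that blowup restricts to a tight semiflow on it.

### Previous results

Huang [H, Theorems 5.1, 6.2, 7.2 and the proof of 8.1] proved that **if $\varphi$ has no perfect fits**, then $\mathrm{Guts}(z)$ is realizable. Up to orbit equivalence outside half annuli, his semiflow is independent of the choices in his construction and is constant on open faces.

His two main tools fail for flows with perfect fits. A taut surface dual to $z$ need not be almost transverse [LMT], and his annulus isotopy theorem breaks down [H, §4.1]. Related work on flows with perfect fits treats product annuli and depth one laminations in the complement of a fixed transverse surface [HT1, HT2]. Marty [Ma] classifies the partial cross-sections of a general flow.

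On rigidity, Fried [Fr] showed that a fibered face determines its flow, while Parlak [P] showed that a nonfibered face need not. A flow on a hyperbolic manifold is determined by the free homotopy classes of *all* its closed orbits [BFM]. A flow without perfect fits is determined by an almost transverse finite depth foliation, if it has one [LT]. General finiteness theorems are proved in [BTZ, GL].

### New results

A *dynamical guts* $(\Phi,D)$ consists of a blowup $\Phi$ of $\varphi$ and a sutured submanifold $D$ on which $\Phi$ is tight. The maximal invariant set of $D$ is the closure of the null closed orbits. Definition 3.2 adds a normalization of $\Phi$ and one of $D$.

**Theorem A.** *Let $\varphi$ be any transitive pseudo-Anosov flow, and let $z\in\mathcal C(\varphi)$ be primitive.*

1. *There is a dynamical guts $(\Phi,D)$ obtained as follows. Cut $M$ along disjoint taut surfaces, each dual to $z$ and transverse to $\Phi$. Then cut successively along product annuli, each transverse to $\Phi$ or fibred by orbit segments, and discard product flows. No component of $D$ is a product sutured manifold.*
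2. *Any two dynamical guts for $z$, or for two classes in the same open face of $\mathcal C(\varphi)$, are homeomorphic as sutured manifolds and orbit equivalent outside half annuli. If they use the same blowup, they are orbit equivalent.*

**Theorem B.** *Suppose that the Thurston norm is nondegenerate.*

1. *Every realization of $\mathrm{Guts}(z)$ is a dynamical guts, once the blown annuli contained in it are collapsed. In particular, when $\varphi$ has no perfect fits, the dynamical guts is Huang's semiflow.*
2. *$D$ has at most as many components as $\mathrm{Guts}(z)$.*
3. *If $M$ is atoroidal and there are only finitely many null closed orbits, then $\mathrm{Guts}(z)$ is realizable, with or without perfect fits.*

Thus the uniqueness in Theorem A covers every realization, however it is constructed.

We do not claim that $D=\mathrm{Guts}(z)$ in general, and this should not be expected. If $\mathrm{Guts}(z)$ is realizable, then every class in the open Thurston cone of $z$ vanishes on the null orbits. Realizability for all $z$ therefore forces $\mathcal C(\varphi)$ to be a union of Thurston cones. Mosher [Mo] showed that the cone of a flow need not fill out a face.

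**Theorem C.** *Let $M$ be hyperbolic, let $\varphi,\psi$ be pseudo-Anosov flows without perfect fits, and let $z\in\mathcal C(\varphi)\cap\mathcal C(\psi)$ be primitive. The following are equivalent.*

- *(a) The flows are orbit equivalent by a homeomorphism isotopic to the identity.*
- *(b) The closed orbits of the two guts semiflows represent the same oriented free homotopy classes in $M$, up to positive powers.*
- *(c) No null closed orbit of $\varphi$ is anti-homotopic to a null closed orbit of $\psi$.*

*Consequently, if $\mathrm{Guts}(z)$ consists of $k$ solid tori, then up to such equivalence at most $2^k$ flows without perfect fits have $z$ in their cone.*

For example, a flow without perfect fits that represents a given top-dimensional face is determined by its rationally null-homologous closed orbits. The case $k=0$ corresponds to Fried's theorem.

Our construction starts from the recurrence of the flow instead of from a facet. It uses Conley's Lyapunov functions [C], in the spirit of [Mo, Ma]. Reduced blocks are a variant of the models of saddle sets of Béguin and Bonatti [BB]. Cutting a blown annulus by a transverse product annulus is an idea from [H]. The sets $Z^\pm$ in §7 are the zippers of Calegari and Loukidou [CL].

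## 2. Blowups and blocks

We use the following standard facts [FM, BFM]. The manifold $M$ is irreducible. In $\widetilde M$, orbits and weak leaves are properly embedded. The orbit space $P$ is a plane in which a stable leaf and an unstable leaf meet at most once. A deck transformation preserving a leaf of $P$ fixes a point of that leaf.

Write $M^\circ$ for the complement of the singular orbits. A surface is *transverse* if it has a bicollar fibred by orbit segments.

### 2.1. Blowups

Glue $2p$ quadrants $\{x,y\ge0\}$ cyclically along their axes, the *prongs*, and give them the flow $(x,y)\mapsto(\lambda^{-t}x,\lambda^ty)$, where $\lambda>1$. The function $\rho=xy$ is constant on orbits. Let $\theta$ be a rotation of order $r\ge1$ commuting with this flow.

After reparametrization, each singular orbit has a neighbourhood, its *tube*, modelled on the mapping torus of such a $\theta$. The flow moves at unit speed around the circle and by the planar flow in the fibre. We use the same names for planar objects and their suspensions.

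To blow up, choose a $\theta$-invariant oriented planar tree whose infinite edges are the prongs. Stable prongs point inward and unstable prongs outward. Each vertex has valence at least four, with incoming and outgoing edges alternating. The boundary of a quadrant is now an oriented path: a stable prong, finite edges $e_1,\dots,e_m$, and an unstable prong.

Choose, $\theta$-invariantly, numbers $1=b_0>\dots>b_{m+1}=0$, and put $\tau_j=y\rho^{-b_j}$. Complete the open quadrant using the $m+1$ charts
$$(1/\tau_j,\ \tau_{j+1})\in[0,\infty)^2 .$$
Then $\tau_j$ is a coordinate on $e_j$, and we glue adjacent quadrants by these coordinates. The flow extends, because it multiplies each $\tau_j$ by $\lambda^t$.

The result is a dynamic blowup in the sense of [Mo, LMT], and *blowup* will always mean one of this form. Vertices suspend to closed orbits and finite edges to *blown annuli*. The complement of these is identified with $M^\circ$. A *corner* is the germ of a quadrant at a vertex. Each vertex again has a neighbourhood of the model type. Blowing up a vertex further, or collapsing an edge, gives another blowup of this form.

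**Observation 2.1 (interpolation).** In a quadrant $Q$, the orbit segments with $0<\rho\le\delta$ are parametrized by a half-open annulus. For small $\delta$, a transverse annulus crossing an edge of $\partial Q$ along a core circle meets these segments in the graph of a time function. Take two equally long lists of such graphs, each ordered by time. Convex interpolation, with a coefficient depending only on $\rho$, gives disjoint graphs that agree with the first list near $\rho=\delta$ and with the second near $\rho=0$.

The *Transverse Surface Theorem* [Mo, LMT] says that $z$ is dual to a taut surface $S$ positively transverse to a dynamic blowup, with $S$ meeting every blown annulus in core circles. The blowup can be taken of our form: use the same tree, and interpolate between the sheets of $S$ and level sets of the $\tau_j$. The same applies to the blowups in Huang's construction.

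### 2.2. Blocks

A *block* is a compact 3-dimensional submanifold $X\subset M$ with $\partial X=R_-\cup A\cup R_+$. The flow enters transversely along $R_-$ and exits transversely along $R_+$. The set $A$ is a union of annuli, the *sutures*, fibred by orbit segments. This is a tight semiflow in the sense of [H].

Let $\operatorname{Inv}X\subset\operatorname{int}X$ be the maximal invariant set. Let $L=L(X)\subset\operatorname{int}R_-$ be the compact set of points whose forward orbit stays in $X$. If $\operatorname{Inv}X$ is empty, then $X$ is a *product flow* $R_-\times I$.

The orbit segments starting on a simple closed curve in $R_-\setminus L$ form a *flow annulus*. A *half annulus* is an annulus saturated by orbits that runs from a closed orbit to $\partial X$, with all its orbits asymptotic to that closed orbit.

If $R\subset R_-$ is a compact subsurface neighbourhood of $L$, the *shaving* $X_R$ is the block obtained by deleting the orbit segments that start in $R_-\setminus R$.

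A block is *essential* if each component is a taut sutured manifold, is $\pi_1$-injective in $M$, and has no simply connected component of $R_\pm$. A block is *reduced* if no suture is null-homotopic in $M$ and every component of $R_-\setminus L$ is an open disc or a half-open collar of a boundary circle.

For example, around a vertex or a regular closed orbit, the local inequalities $x,y\le\varepsilon$ and $xy\le\varepsilon^2/2$ define a reduced block. We call it the *standard torus*.

**Lemma 2.2.** *Let $X$ be a connected essential block with $\operatorname{Inv}X$ connected and nonempty. Cutting $X$ along finitely many incompressible flow annuli and discarding product flows gives a reduced block with the same invariant set.*

*Proof.* Consider families $\mathcal A$ of disjoint homotopically nontrivial curves in $\operatorname{int}R_-\setminus L$ such that no complementary piece of $R_-$ is an annulus disjoint from $L$. The empty family qualifies, since every component of $R_-$ meets $L$.

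Cutting along the corresponding flow annuli gives one piece $X'$ containing $\operatorname{Inv}X$. The other pieces are product flows over surfaces of negative Euler characteristic. The dual graph therefore has at most $1+|\chi(R_-)|$ vertices. Its first Betti number is at most $b_1(X)$, so $|\mathcal A|$ is bounded.

Take $\mathcal A$ maximal. Then every nontrivial simple closed curve in $R_-(X')\setminus L$ is parallel in that set to a boundary circle.

A trivial curve bounds a disc $E\subset R_-$, and the other end of its flow annulus bounds a disc in $R_+$. The resulting sphere bounds a ball in $X$. No forward orbit stays in a ball, so $E\cap L=\emptyset$.

Each component of $R_-(X')\setminus L$ is thus a noncompact surface in which every simple closed curve is trivial or boundary parallel. It is an open disc or a half-open annulus. ∎

**Lemma 2.3.** *Let $D$ be a reduced block, and let $Y$ be a block for the same flow with $\operatorname{Inv}Y=\operatorname{Inv}D$. Let $R$ be a sufficiently small compact subsurface neighbourhood of $L(Y)$, all of whose components meet $L(Y)$. Then $D$ is orbit equivalent to $Y_R$ with a product flow $(\text{disc})\times I$ attached along each suture that is null-homotopic in $M$.*

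*Proof.* For large $T$, every point whose orbit stays in $Y$ during $[-T,T]$ lies in $\operatorname{int}D$. Shave $Y$ so that all orbit segments have length greater than $2T$. Then *truncate* it by removing flow collars of length $T$ from $R_-$ and $R_+$. Truncation does not change the orbit equivalence class, so we may assume $Y\subset\operatorname{int}D$.

As $R$ shrinks, $Y_R$ shrinks to the compact set $W$ of points whose forward or backward orbit stays in $Y$. The backward orbit of a point of $L(Y)$ reaches $R_-(D)$, since otherwise the point would lie in $\operatorname{Inv}D$. It does not meet $W$ again on the way. Indeed, an orbit staying in $Y$ in forward time cannot enter $Y$ later, and one staying in $Y$ in backward time never reaches $R_-(D)$.

By compactness, for small $R$ the backward segments from $R$ to $R_-(D)$ do not return to $Y_R$. The same holds for the forward segments from $R_+(Y_R)$ to $R_+(D)$. Adding these segments gives a shaving $D_{R'}$ that is orbit equivalent to $Y_R$.

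Since $D$ is reduced, each circle of $\partial R'$ cuts off a compact disc or boundary collar from $R_-(D)\setminus L(D)$. Every component of $R'$ meets $L(D)$, so these discs and collars are exactly the complementary pieces of $R'$. The discs occur exactly at the circles that are null-homotopic in $M$. Attaching a product flow over a collar does not change the orbit equivalence class. ∎

**Lemma 2.4.** *A connected essential block $X$ containing a closed orbit $\gamma\subset M^\circ$ is not a product sutured manifold.*

*Proof.* Let $\widetilde X\subset\widetilde M$ be a component of the preimage of $X$. It is simply connected. If $X$ were a product, the preimage $\widetilde R_-$ of $R_-$ in $\widetilde X$ would be connected.

Let $\ell$ be the weak unstable plane of a lift $\widetilde\gamma\subset\widetilde X$. The points of $\ell\cap\widetilde X$ whose backward orbit stays in $\widetilde X$ form a closed subset. This subset is also open in $\ell\cap\widetilde X$, because such orbits converge to $\gamma\subset\operatorname{int}X$. Hence the component $W$ of $\ell\cap\widetilde X$ containing $\widetilde\gamma$ is a properly embedded surface with boundary in $\widetilde R_+$. It separates $\widetilde X$ and misses $\widetilde R_-$.

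By transitivity, there are points on both sides of $W$ whose backward orbits leave $\widetilde X$. These reach $\widetilde R_-$ without crossing $W$. So $\widetilde R_-$ is disconnected. ∎

## 3. Null orbits

Let $\widehat M\to M$ be the infinite cyclic cover defined by $z$. Its closed orbits are the lifts of the null closed orbits. Let $\Omega$ be the closure in $M^\circ$ of the nonsingular null closed orbits, and let $\widehat\Omega$ be its preimage.

A quadrant at a null singular orbit is *occupied* if null closed orbits pass through its interior arbitrarily close to the singular orbit. A *fan* is a maximal run of consecutive occupied quadrants. The prongs of these quadrants are *fan prongs*. A fan is *full* if it consists of all the quadrants.

For nonsingular $a,b\in\widehat M$, write $a\to b$ if there are orbit segments with lengths tending to infinity, initial points tending to $a$, and terminal points tending to $b$. This relation is closed, and it is unchanged when $a$ or $b$ moves along its orbit. In a lifted null tube, the model shows that
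$$a\to b\quad\text{if $a$ and $b$ lie on the stable and unstable prongs of one quadrant.}\tag{1}$$

**Lemma 3.1.**

- *(a) The relation $\to$ is transitive, and $a\to a$ if and only if $a\in\widehat\Omega$.*
- *(b) The classes of the equivalence relation $a\to b\to a$ on $\widehat\Omega$, called basic sets, are relatively open. The closure of each, in any blowup, is connected.*
- *(c) A quadrant is occupied if and only if $b\to a$ for some $a$ on its stable prong and some $b$ on its unstable prong.*
- *(d) A prong meets $\widehat\Omega$ if and only if it is a fan prong. All points of $\widehat\Omega$ on the prongs of one fan lie in one basic set.*

*Proof.* We recall the closing argument. A *rectangle* is a small transverse disc trivially foliated by stable and unstable segments. Let $R,R'$ be rectangles centred at $a,b$, and suppose a sufficiently long orbit segment runs from near $a$ to near $b$. Lift the configuration and project it to $P$. By contraction and expansion, each stable segment of $\widetilde R'$ contains one of $\widetilde R$, and each unstable segment of $\widetilde R$ contains one of $\widetilde R'$. Write $\widetilde R<\widetilde R'$.

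If $\widetilde R<\widetilde R'<\widetilde R''$, the two intersections are crossing strips in $\widetilde R'$. So some orbit meets all three rectangles in order, with long travel times. If $\widetilde R''=g\widetilde R$, this orbit can be chosen $g$-invariant: apply the intermediate value theorem to the intervals of stable and of unstable segments.

(a) Shrinking the rectangles proves transitivity. It also shows that if $a\to b\to a$, then closed orbits of $\widehat M$ pass arbitrarily near both points. In particular $a\to a$ implies $a\in\widehat\Omega$. The converse is clear.

(b) Let $a,b\in\widehat\Omega$ lie in the interior of one small flow box, and approximate them by periodic points $a_n,b_n$. The local product structure gives heteroclinic orbits in both directions, so $a_n\to b_n\to a_n$. Passing to the limit proves openness. Any two points of a basic set are therefore approached simultaneously by closed orbits in that basic set. This proves connectedness.

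(c) Closed orbits passing through the quadrant with $\rho\to0$ accumulate at points $a,b$ of its prongs, and then $b\to a$. Conversely, apply the closing argument to a segment through the quadrant, given by (1), and a segment from near $b$ to near $a$. In $P$, the rectangles at $a$ and $b$ intersect inside that quadrant. So the resulting closed orbits pass through it, with $\rho\to0$ as the rectangles shrink.

(d) Closed orbits accumulating at a point $a'$ of a stable prong pass through an adjacent quadrant with $\rho\to0$. That quadrant is occupied, and its unstable prong contains a point $b'$ with $b'\to a'$. Conversely, the two prongs of an occupied quadrant contain equivalent points $a,b$, by (c) and (1). If $a'\in\widehat\Omega$ lies on the same prong as $a$, then $a'\to b\to a\to b'\to a'$. Unstable prongs are symmetric. Now move along the fan. ∎

**Definition 3.2.** A blowup is *adapted* if the following hold over each null singular orbit.

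- No finite edge borders an occupied quadrant. Thus each fan is attached at a single vertex, its *fan vertex*.
- A non-full fan with $k$ quadrants has a vertex to itself. Its valence is $k+2$ if $k$ is even and $k+3$ if $k$ is odd.
- Every vertex without a fan has valence four, except that the $\theta$-fixed vertex has valence $2r$ when $r>1$.

A *dynamical guts* is a pair $(\Phi,D)$, where $\Phi$ is adapted and $D$ is a reduced block whose invariant set is the closure of the null closed orbits of $\Phi$.

At the vertex of a non-full fan, the edges that are not fan prongs are a single edge or two adjacent edges. By Lemma 3.1, the closure $\overline B$ of a basic set in an adapted blowup is $B$ together with its fan vertices. These closures are pairwise disjoint. (Null closed orbits stay away from non-null singular orbits, since they miss the surface $S$.)

## 4. Existence

**Lemma 4.1.** *Place $2q\ge2$ half-edges around a circle, alternately incoming and outgoing. Give them heights, not all equal, with $h(s)\le h(u)$ whenever an incoming $s$ is adjacent to an outgoing $u$. Call a maximal run of $k\ge1$ equalities a fan.*

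*Then the half-edges can be joined by an alternately oriented planar tree, with heights assigned to its vertices, so that:*

- *height is nondecreasing along every edge, where the outer end of each given half-edge has its given height;*
- *each fan is attached to its own vertex, which has the fan's height and valence $k+2$ or $k+3$;*
- *the other vertices have valence four and distinct heights, avoiding any prescribed finite set.*

*Proof.* Induct on $q$. For $q=1$, take a single edge with no vertex. For $q\ge2$ there are three cases.

*There is an even fan.* Let its height be $c$. Its end half-edges have the same type, say outgoing. Replace the fan by one outgoing half-edge of height $c$, and apply induction. Attach the fan to a new vertex of height $c$ at the end of that half-edge.

*There is an odd fan.* Let its height be $c$, and delete it. Its neighbours $s,u$ become adjacent, with $h(s)<c<h(u)$. Apply induction. On the boundary path from $s$ to $u$, choose an edge whose end heights satisfy $h_1\le c\le h_2$ and $h_1<h_2$. This edge does not belong to another fan. Subdivide it by a vertex of height $c$, and attach the deleted fan there.

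*There is no fan.* Let $s$ be a highest incoming half-edge, and choose a generic $c$ slightly above $h(s)$. Replace $s$ and its two neighbours by one outgoing half-edge of height $c$. The adjacent inequalities remain strict. Apply induction, then attach the three half-edges to a new vertex of height $c$ at the end of that half-edge. ∎

A *horizontal surface* in a taut sutured manifold is a taut surface homologous to $R_+$ that meets each suture in one core circle.

**Proposition 4.2.** *Let $X$ be an essential block for a blowup $\Phi_0$. Suppose that $z|_X=0$, that $X$ contains every null closed orbit of $\Phi_0$, and that $X$ contains no entire blown annulus.*

*Then blowing up vertices inside $X$ gives an adapted blowup $\Phi$ with a dynamical guts $D\subset X$. It is obtained by cutting along transverse horizontal surfaces, then along transverse product annuli and flow annuli, and discarding product flows.*

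*Proof.* Identify $X$ with a homeomorphic lift to $\widehat M$. By Lemma 3.1(b), a basic set meeting $X$ lies in $X$. There are finitely many of these, because each is relatively open and meets the compact complement in $X$ of small open tubes.

In an open blown annulus, the orbits lying in $\operatorname{Inv}X$ form a closed set. They also form an open set, because $\operatorname{Inv}X\subset\operatorname{int}X$. So $\operatorname{Inv}X$ meets no open blown annulus. In particular, no finite edge of $\Phi_0$ borders an occupied quadrant.

Suppose the forward orbit of a nonsingular point stays in $X$. Then either it lies in a stable prong, or its $\omega$-limit set contains nonsingular points. Any two such points are related by $\to$, so they lie in one basic set. The analogous statement holds in backward time.

**Step 1: heights.** Form a finite directed graph. Its nodes are the basic sets in $X$ and those half-edges at vertices of $\Phi_0$ in $X$ that are not fan prongs. For a half-edge $s$, let $[s]$ be its basic set if it is a fan prong, and $s$ itself otherwise. Draw two kinds of arrows.

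- (i) For each unoccupied corner, with incoming side $s$ and outgoing side $u$, draw an arrow from $[s]$ to $[u]$.
- (ii) For each nonsingular orbit in $\operatorname{Inv}X\setminus\widehat\Omega$, draw an arrow from its past to its future. Its future is $[s]$ if it lies in a stable prong $s$, and otherwise the basic set met by its $\omega$-limit set. Its past is defined symmetrically.

This graph has no directed cycle, not even a loop. Suppose it had one. Halves of blown annuli are sources or sinks, so they do not occur on the cycle.

Choose a point in each basic set on the cycle, and a point on the orbit of each arrow of type (ii). For each arrow of type (i), choose $a\in s$ and $b\in u$. Take them in the basic set when the prong is a fan prong, and on the neighbouring orbit of type (ii) otherwise.

By (1), consecutive chosen points are related by $\to$ or lie on one orbit, and at least one step is of the first kind. By transitivity all of them are mutually related. An orbit of type (ii) then lies in $\widehat\Omega$, and a corner of type (i) is occupied, by Lemma 3.1(a),(c). Both are contradictions.

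Choose an injective height $h$ on the nodes that increases along arrows. At each corner we then have $h[s]\le h[u]$, with equality exactly when the corner is occupied.

**Step 2: the blowup.** At each vertex of $\Phi_0$ in $X$ that does not carry a full fan, use the tree of Lemma 4.1. If the vertex has rotation of order $r>1$, apply the lemma in the quotient by the rotation. Then subdivide an edge of nonconstant height at a generic height, and take the $r$-fold cover branched at the new vertex.

This defines an adapted blowup $\Phi$, and $X$ remains a block. We choose the heights of the vertex orbits without fans to be distinct from each other and from the heights of all nodes.

Call a new blown annulus *level* if its ends have equal heights. Its ends are then fan vertices of one basic set.

**Step 3: horizontal surfaces.** For a basic set $B$, let $K_B$ be the union of $\overline B$ and its level annuli. The sets $K_B$ and the vertices without fans will be called *Morse sets*. They are disjoint, compact, connected and invariant, and they have distinct heights.

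Every half-orbit staying in $X$ has its limit set in one Morse set. This is clear for orbits in prongs and blown annuli. For any other orbit, let $B$ contain its nonsingular limit points. If the orbit accumulates on a tree through a quadrant $Q$, it accumulates on both prongs of $Q$. By Lemma 3.1(c), $Q$ belongs to a fan of $B$. So the limit set lies in $\overline B$.

By Steps 1 and 2, every orbit of $\operatorname{Inv}X$ outside the Morse sets runs from one Morse set to a strictly higher one.

Slow the flow to rest on $R_\pm$. Then $R_-$, the Morse sets ordered by height, and $R_+$ form a Morse decomposition of a flow on the compact space $X$. By Conley's theorem [C, Chapter II], there is a continuous function that takes successively larger constant values on these sets and increases strictly along all other orbits.

Take one level set $\Sigma$ between each two consecutive Morse sets. It is locally a graph over a transverse disc, so it is a transverse surface. It meets each suture in one core circle and is homologous to $R_+$.

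By Poincaré–Hopf, $\chi(\Sigma)=\chi(R_+)$. The surface $\Sigma$ has no disc component, since the sutures are homotopically nontrivial. By transitivity, no union of its closed components bounds in $M$; this excludes spheres and compressible tori. Hence $\Sigma$ is taut and incompressible.

Cut along these surfaces and discard product flows. We obtain essential blocks $Y$, each having one Morse set as its invariant set.

**Step 4: level annuli.** Let $\operatorname{Inv}Y=K_B$. By Lemma 3.1(c),

(∗) no quadrant bordered by a finite edge has both prongs in fans of $B$.

Let $e$ be a level edge from $v$ to $w$, with adjacent quadrants $Q,Q'$. One of the two edges next to $e$ at $v$ is a fan prong; say it is the one on $\partial Q$. By (∗), the edge $u'$ following $e$ on $\partial Q$ is not a fan prong. So all edges at $w$ other than $e$ and $u'$ are fan prongs.

The edge $u'$ is not level. Indeed, both quadrants adjacent to $u'$ have their stable prongs in fans of $B$. If $u'$ ended at a fan vertex of $B$, one of them would violate (∗).

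The edge following $e$ on $\partial Q'$ is a fan prong. By the symmetric argument, the edge $s'$ preceding $e$ on $\partial Q'$ is neither a fan prong nor level.

Thus the open edges $u'$ and $s'$ miss $\operatorname{Inv}Y$. The orbits in $u'$ exit through $R_+(Y)$, and those in $s'$ entered through $R_-(Y)$.

Take a thin transverse annulus crossing $e$ along a core circle. Its points on the $Q$ side flow along $e$ and $u'$ to $R_+(Y)$. Its points on the $Q'$ side flow backward along $e$ and $s'$ to $R_-(Y)$. Push collars of its two boundary circles along these orbit segments until the circles lie in $R_+(Y)$ and $R_-(Y)$.

The result is an embedded, incompressible, transverse product annulus $A_e$ that meets $\operatorname{Inv}Y$ only in $e$. It lies close to the portion of $s'\cup e\cup u'$ just described, so the annuli for different $e$ can be chosen disjoint.

Decompose along each $A_e$: remove an open flow collar, and shave off the shortest orbit segments at the two acute edges, as in [H, §2.5]. The new block has invariant set $\overline B$. It is essential, because product annulus decompositions preserve tautness [G, Lemma 3.12].

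**Step 5: reduction.** Every remaining piece that is not a product flow has connected invariant set, equal to some $\overline B$ or to a vertex without a fan. Apply Lemma 2.2 to each, and let $D$ be the union of the results. ∎

No component of this $D$ is a product sutured manifold. For a component containing a basic set, this is Lemma 2.4. By Lemma 2.3, every other component is a standard torus. It has four longitudinal sutures, or two sutures of winding number $r\ge2$.

**Proof of Theorem A(1).** Take $S$ and $\Phi_0$ from the Transverse Surface Theorem. Apply Proposition 4.2 to the complement of an open flow collar of $S$. The horizontal surfaces are closed and homologous to $S$. ∎

## 5. Uniqueness

**Proof of Theorem A(2).** Classes in one open face of $\mathcal C(\varphi)$ have the same null orbits, and Definition 3.2 involves $z$ only through these orbits. So it suffices to compare two dynamical guts $(\Phi,D)$ and $(\Phi',D')$ for one class. If $\Phi=\Phi'$, apply Lemma 2.3 to $D$ and to $D'$, with the same $Y$ and $R$.

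In general, Lemma 2.3 lets us compare any convenient blocks around the two invariant sets. In a tree with $2p$ prongs,
$$\sum_v(\operatorname{valence}(v)-2)=2p-2 .$$
So over each null singular orbit, $\Phi$ and $\Phi'$ have equally many vertices without fans, of each type. Their standard tori correspond. It remains to treat the closure $\overline\Omega$.

By shaving and truncating $D$, choose a block $Y$ for $\Phi$ very close to $\overline\Omega$, with that invariant set. Inside the tubes, $Y$ meets the edges that are not fan prongs only in half annuli issuing from fan vertices. Let $H$ be the union of these closed half annuli. Shrink the tubes along the fan prongs so that those prongs lie in $\operatorname{int}Y$.

In an unoccupied quadrant $Q$, an orbit segment with small $\rho$ meets $Y$ in one interval for each fan vertex on $\partial Q$. There are three types:

- an *initial* interval, if the corner at that vertex is bounded by a stable fan prong;
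- a *terminal* interval, if it is bounded by an unstable fan prong;
- a *middle* interval, if it lies between the two other edges at the vertex of an odd fan.

Middle intervals are entire orbit segments of $Y$. After shaving, they form separate components of $Y\setminus H$, one for each odd fan. Each is a product flow over a half-open annulus.

Delete $H$ and the middle components. What remains can be regarded as a subset of the blowup $\Phi'$. Use Observation 2.1 to move the ends of the initial intervals and the beginnings of the terminal intervals. Near $\rho=0$, move them onto the faces of small standard tori around the fan vertices of $\Phi'$. In both blowups the initial interval precedes the terminal one, so the intervals stay disjoint.

Now take the closure in $\Phi'$, and add a thin middle component at the vertex of each odd fan. The result is a block $Y'$ for $\Phi'$ whose invariant set is the closure of $\Omega$. Let $H'$ be its corresponding union of half annuli.

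Sliding the ends of the intervals along orbits, and matching the middle components, gives an orbit equivalence
$$Y\setminus H\longrightarrow Y'\setminus H' .$$
It matches arbitrarily small shavings of $Y$ with arbitrarily small shavings of $Y'$, and corresponding sutures are freely homotopic in $M$. By Lemma 2.3, it extends to an orbit equivalence between $D$ and $D'$ outside the half annuli at fan vertices. This equivalence matches all the other half annuli.

Finally, a regular neighbourhood of a component of $H$, together with its middle component if there is one, is a solid torus attached to the rest of $Y$ along a longitudinal annulus. The corresponding solid torus in $Y'$ has the same sutured structure. Redefining the map on these solid tori gives a sutured homeomorphism $D\to D'$. ∎

## 6. Comparison with the Agol–Zhang guts

We use Waldhausen's description of surfaces in a product $C\times I$ [W, §3]. An incompressible product annulus is isotopic to a vertical one. A connected incompressible surface whose boundary consists of core circles of $\partial C\times I$ is isotopic to a level, or is an annulus parallel into $\partial C\times I$. In particular, decomposing a product along horizontal surfaces and product annuli yields only products.

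**Proof of Theorem B(1).** Let $G$ be a realization for a blowup $\Phi_0$, and collapse the blown annuli contained in it. Then $G$ satisfies the hypotheses of Proposition 4.2. We run that construction one component at a time.

By [AZ, §3], every horizontal surface in a component of $G$ is boundary parallel, and every incompressible product annulus is parallel to a suture.

Each component of $G$ contains a Morse set, since otherwise it would be a product flow. No Morse set lies in a piece that is a product sutured manifold, because no component of $D$ is a product. So each component of $G$ contains exactly one Morse set.

There is no level annulus $e$. Indeed, $A_e$ would be nonseparating, since the connected set $\overline B$ misses $A_e$ and contains both ends of $e$.

Every new blown annulus is level or joins distinct Morse sets. So there are none, and $\Phi_0=\Phi$ is adapted. Moreover $\operatorname{Inv}G$ is the closure of the null closed orbits.

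Finally, consider the family $\mathcal A$ in Lemma 2.2. The flow annulus over a curve of $\mathcal A$ cuts off a product $(\text{annulus})\times I$. The other side is not a product, so it contains the connected invariant set. The first side is therefore a product flow, contrary to the defining property of $\mathcal A$. Hence $\mathcal A$ is empty and $G$ is reduced.

When $\varphi$ has no perfect fits, Huang's semiflow is a realization, so this argument applies to it. ∎

**Proof of Theorem B(2).** Let $F$ be the union of the surfaces in Theorem A(1). Extend it, up to parallel copies, to a facet $F'$. Each component of $M$ cut along $F$ contains at most one component of $D$. If it contains one, it is not a product, so it contains a component of the guts defined by $F'$. ∎

**Proof of Theorem B(3).** No quadrant is occupied, so every Morse set is a closed orbit. Each component $V$ of $D$ is a standard torus, with four longitudinal sutures or two non-longitudinal ones.

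The manifold $M$ cut along $F$ is the union of $D$ and products $C\times I$. Merge adjacent products. An annular $C$, or a direct gluing of two sutures, would join some $V$ to itself and give a subgroup $\mathbb Z^2\subset\pi_1M$. Hence neither occurs, and every $C$ has $\chi(C)<0$.

Isotope $F'\setminus F$ to meet the sutures of $D$ minimally. It then meets the products in level sheets, and meets the solid tori in incompressible annuli, which are boundary parallel.

Let $e$ be the Euler class of the normal plane bundle of the flow. Over each $V$ this bundle is flat with finite holonomy, and the outward normal along a suture is a flat section. Thus, for each new surface $T$ of the facet,
$$e(T)=\sum_{\text{sheets}}\pm\chi(\text{sheet}),\qquad \chi(T)=\sum_{\text{sheets}}\chi(\text{sheet}),$$
where the sign records the coorientation of the sheet. Since $T$ and $S$ are homologous and taut, $e(T)=e(S)=\chi(S)=\chi(T)$. So all the signs are positive.

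Each annulus of $F'\cap V$ therefore joins oppositely oriented sutures, and is parallel to a component of $R_\pm(V)$. Cutting along $F'$ leaves one copy of each $V$, together with products. Every product annulus in $V$ is parallel to a suture, and $V$ has no essential product disc. Hence $D$ is isotopic to $\mathrm{Guts}(z)$. ∎

## 7. The semiflow determines the flow

Let $M$ be hyperbolic, and let $\varphi$ have no perfect fits. We use the following results of Fenley [F1, F2].

- No two closed orbits of $\varphi$ are anti-homotopic.
- The lifted orbits are uniform quasigeodesics. Their forward and backward endpoints define continuous equivariant maps $e^\pm_\varphi:P_\varphi\to S^2_\infty$, with $e^+_\varphi(x)\ne e^-_\varphi(x)$.
- The nonempty fibres of $e^+_\varphi$ are the stable leaves, and those of $e^-_\varphi$ are the unstable leaves.

Put $Z^\pm_\varphi=e^\pm_\varphi(P_\varphi)$. These sets are connected, and they are dense because $\pi_1M$ acts minimally on $S^2_\infty$. Write $g^+$ and $g^-$ for the attracting and repelling fixed points of $g\in\pi_1M$.

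**Proposition 7.1.** *Let $\varphi,\psi$ be pseudo-Anosov flows without perfect fits on $M$. If no closed orbit of $\varphi$ is anti-homotopic to a closed orbit of $\psi$, then the flows are orbit equivalent by a homeomorphism isotopic to the identity.*

*Proof.* **Step 1: $Z^+_\varphi\cap Z^-_\psi=\emptyset$.** Otherwise a forward $\varphi$-ray and a backward $\psi$-ray fellow-travel. Choose points $a_n$ and $b_n$ escaping along these rays at bounded distance from each other. After passing to a subsequence, there are $g_n\in\pi_1M$ such that $g_n^{-1}a_n$ converges to a point $a$ and $g_n^{-1}b_n$ to a point $b$. By continuity, the orbits through these points satisfy $e^+_\varphi(a)=e^-_\psi(b)$.

Suppose $b$ lies on a singular $\psi$-orbit, translated forward by $g$. Then $e^+_\varphi(a)=g^-$, so $g$ preserves the stable $\varphi$-leaf of $a$. That leaf contains a $g$-invariant orbit with forward endpoint $g^-$. This gives an anti-homotopic pair. The case where $a$ lies on a singular $\varphi$-orbit is symmetric.

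Otherwise, take a $\varphi$-rectangle $R$ at $a$ and a $\psi$-rectangle $R'$ at $b$. For $m\gg n\gg0$ we have $g_nR<g_mR$ and $g_mR'<g_nR'$, in the notation of Lemma 3.1. By the closing argument, $g_mg_n^{-1}$ translates a $\varphi$-orbit forward and a $\psi$-orbit backward. This is again a contradiction.

**Step 2: the same elements have fixed points in $P_\varphi$ and $P_\psi$.** Suppose $g$ translates the $\varphi$-orbit $x$ forward. Let $\ell\subset P_\varphi$ be the union of two unstable prongs at $x$. The map $e^+_\varphi$ is injective on $\ell$, and its image misses $g^-=e^-_\varphi(\ell)$.

Both ends of this image converge to $g^-$. To see this, take a positive power of $g$ that preserves the prongs. Each open prong is the union of the translates of a compact segment whose image avoids $g^\pm$. The translated images converge to $g^+$ in one direction and to $g^-$ in the other. The direction towards $x$ gives $e^+_\varphi(x)=g^+$, so the outward direction gives $g^-$.

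Hence $J=e^+_\varphi(\ell)\cup\{g^-\}$ is a Jordan curve. The set $Z^-_\psi$ is dense and connected, so it meets $J$. By Step 1, $g^-\in Z^-_\psi$. The fibre of $e^-_\psi$ over $g^-$ is a $g$-invariant unstable leaf, so $g$ fixes a point of $P_\psi$. The converse follows by symmetry.

**Step 3.** By [BFM, Theorem 1.1 and Proposition 1.2], two pseudo-Anosov flows on a closed hyperbolic manifold with the same unoriented free homotopy classes of periodic orbits are related by a homeomorphism that is isotopic to the identity and takes orbits to orbits. Here it preserves their direction, since otherwise corresponding closed orbits would be anti-homotopic. ∎

**Proof of Theorem C.** Up to positive powers, the closed orbits of the guts semiflow represent exactly the free homotopy classes of the null closed orbits. So (a) implies (b). Next, (b) implies (c), because $\varphi$ has no anti-homotopic orbits.

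Suppose a closed orbit of $\varphi$ is anti-homotopic to one of $\psi$. Since $z$ is nonnegative on both, both are null. So (c) implies (a), by Proposition 7.1.

Finally, suppose $\mathrm{Guts}(z)$ consists of solid tori with oriented cores $c_1,\dots,c_k$. Assign signs $\epsilon_1,\dots,\epsilon_k$ to each flow without perfect fits whose cone contains $z$. Put $\epsilon_i=+1$ if a positive power of $c_i$ is homotopic to a positive power of a closed orbit, and $\epsilon_i=-1$ otherwise.

By Huang's realizability theorem and the absence of anti-homotopic orbits, every null closed orbit has a positive power homotopic to a positive power of some $c_i^{\epsilon_i}$. Moreover, no closed orbit is anti-homotopic to any $c_i^{\epsilon_i}$. Two flows with the same signs therefore satisfy (c). This gives the bound $2^k$. ∎
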